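\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sn}{\mathbf{s}}
\newcommand{\D}{\mathcal{D}(\mathbf{s})}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generalized flags and diagonal ind-groups]{On ind-varieties of generalized flags homogeneous under a diagonal ind-group}
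\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the homogeneous ind-spaces $\GL(\sn)/\mathbf{P}$ of Fresse and Penkov. Their formula for the embeddings which exhaust such a space is derived from a computation with matrix units. We then decide which ind-varieties of generalized flags have the form $\GL(\sn)/\mathbf{P}$ by examining a single tangent space, without the classification of linear embeddings of flag varieties. The answer corrects the criterion stated by Fresse and Penkov, which turns out to be neither necessary nor sufficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A general linear group can be placed in a larger one by $x\mapsto\diag(x,1)$ or by $x\mapsto\diag(x,\ldots,x)$. Iterating the first map gives the ind-group $\GL(\infty)$. Its quotients by splitting parabolic subgroups are the ind-varieties of generalized flags $\Fl(\F,E)$ of I.~Dimitrov and I.~Penkov \cite{DP}, studied further in \cite{PT}, \cite{IP}, \cite{FP2}. Iterating maps of the second kind gives an ind-group $\GL(\sn)$ for each infinite supernatural number $\sn$. The corresponding Lie algebras are among those classified by A.~Baranov and A.~Zhilinskii \cite{BZ}, and homogeneous spaces of such groups appear in \cite{DPW} and \cite{DP1}.

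L.~Fresse and I.~Penkov \cite{FP} brought the two families together. Their main result, \cite[Proposition 5.3]{FP}, is a formula for the embeddings of flag varieties which exhaust $\GL(\sn)/\mathbf{P}$, for a parabolic subgroup $\mathbf{P}$. It leads to their characterization of the ind-varieties $\Fl(\F,E)$ isomorphic to some $\GL(\sn)/\mathbf{P}$, \cite[Theorems 6.1 and 6.3]{FP}. The argument interlaces exhaustions of the two spaces. It then uses the theory of linear embeddings of I.~Penkov and A.~Tikhomirov \cite{PT} to recognize interlacing maps as standard extensions.

We keep the interlacing, but we only differentiate the interlacing maps at one point. The tangent space of a flag variety is a sum of spaces $\Hom(W_a,W_b)$, a classical decomposition (see for instance \cite{K}). We observe that these summands are the graded pieces of a filtration respected by \emph{every} embedding of flag varieties. This recovers the order of the steps of $\F$ and the dimensions of its quotients. Beyond generalities, the only geometric input is the description of the line bundles on a flag variety.

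The formula and \cite[Theorem 6.1]{FP} are proved below in full. On the other hand, \cite[Theorem 6.3]{FP} cannot be proved as printed, since each of its two implications has a counterexample (Example \ref{E-counter}). In its place we prove a corrected characterization in the same generality: for all $\Fl(\F,E)$, all infinite $\sn$, and all parabolic subgroups. It says that whenever $\Fl(\F,E)\cong\GL(\sn)/\mathbf{P}$, such a presentation can be obtained by numbering $E$ suitably and letting $\GL(\sn)$ act by periodic block diagonal matrices. No result of \cite{FP} or \cite{PT} is used in the proofs. We do not discuss the direct products of \cite[Section 7]{FP}.

Here is the plan. Sections \ref{S2}--\ref{S4} contain preliminaries, including the filtration just mentioned. The formula is proved in Section \ref{S5}, and the characterization (Theorem \ref{T-main}) in Section \ref{S6}. In Section \ref{S7} we translate the latter into conditions on dimensions and compare it with \cite{FP}.

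\section{The group $\GL(\sn)$ and its parabolic subgroups}\label{S2}

The base field is $\C$. We fix an infinite supernatural number $\sn$ and denote by $\D$ the set of its finite divisors. An \emph{exhaustion} of $\sn$ is a sequence $s_1\mid s_2\mid\cdots$ in $\D$ such that each element of $\D$ divides some $s_n$. The ind-group $\GL(\sn)$ is the direct limit of the groups $\GL(s)$, $s\in\D$, under the maps $x\mapsto\diag(x,\ldots,x)$.

As in \cite{FP}, an ind-subgroup $\mathbf{P}$ is \emph{parabolic} if $\GL(\sn)$ has an exhaustion by classical groups $G_n$ with each $\mathbf{P}\cap G_n$ parabolic in $G_n$. Then $\GL(\sn)/\mathbf{P}=\bigcup_nG_n/(\mathbf{P}\cap G_n)$. The next lemma allows us always to take $G_n=\GL(s_n)$. It is \cite[Lemma 2.4\,(b)]{FP}; we prove it by the coordinatization familiar from root-graded Lie algebras \cite{BM}.

\begin{lemma}\label{L-exh}
Up to finitely many terms, an exhaustion $\{G_n\}$ of $\GL(\sn)$ by classical groups is isomorphic, as a direct system, to $\{\GL(s_n)\}$ for an exhaustion $\{s_n\}$ of $\sn$.
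\end{lemma}

\begin{proof}
Given $s\geq3$ in $\D$, for large $n$ we have $\GL(s)\subset G_n\subset\GL(s')$ for some $s'\in\D$. Being nonabelian with infinite center, $G_n$ is a general linear group. So its Lie algebra is $\mathfrak{g}=[\mathfrak{g},\mathfrak{g}]\oplus\C1$, with $[\mathfrak{g},\mathfrak{g}]$ simple. As an $\mathfrak{sl}(s)$-submodule of $\Mat_s\otimes\Mat_{s'/s}$, it has the form $(\mathfrak{sl}(s)\otimes R)\oplus(1\otimes R')$. The identity $[E_{12}\otimes x,E_{23}\otimes y]=E_{13}\otimes xy$ shows that $R$ is a unital associative subalgebra.

Put $\mathcal{A}=\Mat_s\otimes R$. The Lie algebra generated by $\mathfrak{sl}(s)\otimes R$ is $[\mathcal{A},\mathcal{A}]$. It is a nonzero ideal of $\mathfrak{g}$ consisting of traceless matrices, hence equals $[\mathfrak{g},\mathfrak{g}]$. A nonzero proper ideal $I$ of $R$ would give a nonzero proper ideal $[\mathcal{A},\mathcal{A}]\cap(\Mat_s\otimes I)$ of this simple Lie algebra. Thus $\mathcal{A}\cong\Mat_{s_n}$ with $s\mid s_n\mid s'$, and $G_n=\mathcal{A}^\times$. Finally, a unital inclusion of matrix algebras is block diagonal in a suitable basis.
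\end{proof}

\section{On tangent spaces of flag varieties}\label{S3}

\subsection{Flag varieties and their embeddings}
Let $W=\bigoplus_{b\in B}W_b$ be a finite-dimensional space, decomposed into nonzero \emph{blocks} indexed by a totally ordered set. Let $Y$ be the $\GL(W)$-orbit of the flag formed by the spaces $F_b=\bigoplus_{a\leq b}W_a$. This flag is the base point of $Y$, and a variable point is written $(K_b)$. An \emph{embedding} is a closed immersion preserving base points.

Let $L_b\in\Pic Y$ be the class of the line bundle with fiber $\det K_b^*$. The $L_b$ with $b\neq\max B$ form a basis of $\Pic Y$, and $L_{\max B}=0$. A class is globally generated (respectively, ample) exactly when its coordinates are nonnegative (respectively, positive).

We view $\gamma\in\Hom(\Pic Y,\Z)$ as the function $b\mapsto\gamma(L_b)$ on $B$, and order such functions pointwise. For $a\leq b$, let $\gamma_{ab}=\gamma_{ba}$ be the indicator function of the interval $[a,b)$. We call it a \emph{root} if $a\neq b$. For an embedding $\xi$, we write $\xi_*$ for the transpose of $\xi^*$.

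We recall two terms from \cite{PT}. Let $X$ be a flag variety of a space $V$, with blocks $V_a$, $a\in A$. An embedding $\xi:X\to Y$ is \emph{linear} if each $\xi^*L_b$ is zero or one of the $L_a$. It is a \emph{strict standard extension} if, for some identification $W=V\oplus Z$, it has the form $\xi(K)_b=K_{\kappa(b)}\oplus Z_b$. Here $\kappa$ is nondecreasing, $(Z_b)$ is a fixed chain in $Z$, and $K_{\kappa(b)}$ may be $0$ or $V$. A \emph{standard extension} is a strict one, possibly followed by the isomorphism which sends a flag to its annihilator.

\subsection{The graded tangent space}
For $\gamma\geq0$, set
\[Y^\gamma=\{K\in Y:K_b=F_b\text{ whenever }\gamma(b)=0\}.\]
This is a product of flag varieties. Let $T^\gamma Y$ be its tangent space at the base point, and put
\[\gr^\gamma Y=T^\gamma Y\Big/\sum_{0\leq\delta<\gamma}T^\delta Y.\]

\begin{lemma}\label{L-gr}
{\rm (a)} We have $\gr^{\gamma_{ab}}Y=\Hom(W_a,W_b)$ for $a<b$, and $\gr^\gamma Y=0$ if $\gamma$ is not a root.

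{\rm (b)} The differential of any embedding $\xi:X\to Y$ induces maps $\gr^\gamma\xi:\gr^\gamma X\to\gr^{\xi_*\gamma}Y$, compatibly with composition.
\end{lemma}

\begin{proof}
(a) The tangent space of $Y$ is $\bigoplus_{a<b}\Hom(W_a,W_b)$, and $T^\gamma Y$ is the sum of the terms with $\gamma_{ab}\leq\gamma$.

(b) Since $\xi^*$ preserves global generation and ampleness, $\delta<\gamma$ implies $\xi_*\delta<\xi_*\gamma$. It is therefore enough to show $\xi(X^\gamma)\subset Y^{\xi_*\gamma}$. If $(\xi_*\gamma)(b)=0$, then $\xi^*L_b$ involves only classes $L_a$ with $\gamma(a)=0$, so it is trivial on the connected projective variety $X^\gamma$. Hence the Pl\"ucker image of $\xi(K)_b$ is constant on $X^\gamma$.
\end{proof}

We say that $\xi$ is \emph{gr-injective} if all the maps $\gr^\gamma\xi$ are injective.

\begin{example}\label{E-std}
For a strict standard extension, identify $a\in A$ with $\min\kappa^{-1}(a)\in B$ and choose the blocks so that $V_a\subset W_a$. Then $\xi_*\gamma_{ab}=\gamma_{ab}$, and $\gr^{\gamma_{ab}}\xi$ is the inclusion $\Hom(V_a,V_b)\subset\Hom(W_a,W_b)$ given by extension by zero. By Lemma \ref{L-gr}\,(b), every standard extension is gr-injective.\hfill$\blacksquare$
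\end{example}

\begin{lemma}\label{L-iota}
If $\xi:X\to Y$ is gr-injective, there is a strictly increasing or strictly decreasing map $\iota:A\to B$ with $\xi_*\gamma_{ab}=\gamma_{\iota a,\iota b}$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-gr}\,(a), $\xi_*$ takes roots to roots. Write $A=\{1,\ldots,q\}$, and let $I_a$ be the interval with indicator function $\xi_*\gamma_{a,a+1}$. These intervals are pairwise disjoint because $\xi_*\gamma_{1q}$ is a root, and $I_a$ is adjacent to $I_{a+1}$ because $\xi_*\gamma_{a,a+2}$ is a root. So $I_1,\ldots,I_{q-1}$ lie side by side, in increasing or in decreasing order. Their endpoints define $\iota$.
\end{proof}

\section{A reminder on generalized flags}\label{S4}

Let now $V$ be a space with a countably infinite basis $E$. An \emph{$E$-compatible generalized flag} $\F=\{F'_a,F''_a\}_{a\in A}$ is given by a surjection $\sigma$ from $E$ onto a totally ordered set $A$:
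\[F'_a=\langle e\in E:\sigma(e)<a\rangle,\qquad F''_a=\langle e\in E:\sigma(e)\leq a\rangle.\]
We call $\sigma(e)$ the \emph{value} of $e$, and we set
\[m_a=\dim F''_a/F'_a=|\sigma^{-1}(a)|,\qquad A'=\{a\in A:m_a<\infty\}.\]

For a finite set $S\subset E$, let $\GL(\langle S\rangle)$ act on $V$ fixing $E\setminus S$. The orbit $X(S)$ of $\F$ is a flag variety of $\langle S\rangle$, with blocks $\langle S\cap\sigma^{-1}(a)\rangle$ for $a\in\sigma(S)$. The inclusions between these orbits are strict standard extensions, and their direct limit is the ind-variety $\Fl(\F,E)$ of \cite{DP}. Passing to annihilators in each $X(S)$ identifies $\Fl(\F,E)$ with the ind-variety defined by the opposite order on $A$.

\section{Embeddings of flag varieties induced by diagonal embeddings}\label{S5}

\subsection{The formula}
Let $W$ and $M$ be finite-dimensional, $d=\dim M$, and embed $\GL(W)$ in $\GL(W\otimes M)$ by $g\mapsto g\otimes1$. Let $P$ be the stabilizer of a flag $0=U_0\subsetneq\cdots\subsetneq U_p=W\otimes M$. Assume that $Q=P\cap\GL(W)$ is parabolic, that is, the stabilizer of a flag $0=F_0\subsetneq\cdots\subsetneq F_q=W$, with blocks $W_1,\ldots,W_q$. We wish to describe
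\[\phi:\GL(W)/Q\hookrightarrow\GL(W\otimes M)/P.\]

The subspaces $M_{ij}=\{x\in M:F_i\otimes x\subset U_j\}$ decrease with $i$ and increase with $j$. An ordered basis $x_1,\ldots,x_d$ of $M$ therefore gives nondecreasing maps $f_1,\ldots,f_d:\{1,\ldots,q\}\to\{1,\ldots,p\}$,
\[f_c(i)=\min\{j:x_c\in M_{ij}+\langle x_1,\ldots,x_{c-1}\rangle\},\]
and $\dim M_{ij}=\#\{c:f_c(i)\leq j\}$. Put $i_c(j)=\#\{i:f_c(i)\leq j\}$ and $L_0=0$.

\begin{proposition}\label{P-formula}
{\rm (a)} We have $\phi(K)_j=\sum_iK_i\otimes M_{ij}$.

{\rm (b)} We have $\phi^*L_j=\sum_cL_{i_c(j)}$, and
\begin{align}
\phi_*\gamma_{ab}&=\sum_c\gamma_{f_c(a),f_c(b)},\label{push}\\
\dim U_j/U_{j-1}&=\sum_{(c,i):\,f_c(i)=j}\dim W_i.\label{dims}
\end{align}
\end{proposition}

\begin{proof}
(a) The space $U_j$ is stable under the linear span of $Q$, which consists of all endomorphisms preserving the flag $(F_i)$. Take a basis $(w_r)$ of $W$ made of bases of the blocks, and let $\sum_rw_r\otimes y_r\in U_j$. If $w_r\in W_i$ and $w\in F_i$, the endomorphism which sends $w_r$ to $w$ and kills the other basis vectors preserves the flag. So $w\otimes y_r\in U_j$, that is, $y_r\in M_{ij}$. Hence
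\begin{equation}\label{U}
U_j=\bigoplus_iW_i\otimes M_{ij}=\sum_iF_i\otimes M_{ij},
\end{equation}
and (a) follows by equivariance.

(b) The bundle with fiber $\phi(K)_j$ is filtered with quotients $(K_i/K_{i-1})\otimes M_{ij}$. Ranks give (\ref{dims}), and determinants give
\[\phi^*L_j=\sum_i\dim M_{ij}\,(L_i-L_{i-1})=\sum_cL_{i_c(j)}.\]
This implies (\ref{push}), since $a\leq i_c(j)<b$ means $f_c(a)\leq j<f_c(b)$.
\end{proof}

\begin{lemma}\label{L-colour}
Suppose that $a<b$ and $\gr^{\gamma_{ab}}\phi\neq0$, so that $\phi_*\gamma_{ab}=\gamma_{kl}$ for some $k<l$. Then $\gr^{\gamma_{ab}}\phi$ is injective and $M_{ak}\not\subset M_{b,l-1}$. For any basis with $x_1\in M_{ak}\setminus M_{b,l-1}$, we have $f_1(a)=k$, $f_1(b)=l$, and $f_2,\ldots,f_d$ are constant on $[a,b]$.
\end{lemma}

\begin{proof}
The differential of $\phi$ is induced by $u\mapsto u\otimes1$. By (\ref{U}), $\gr^{\gamma_{ab}}\phi$ sends $u\in\Hom(W_a,W_b)$ to $u\otimes\theta\in\Hom(U_k/U_{k-1},U_l/U_{l-1})$, where
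\[\theta:M_{ak}/M_{a,k-1}\to M_{bl}/M_{b,l-1}\]
is induced by the identity of $M$. Thus $\theta\neq0$, which gives the first two assertions. For $x_1$ as indicated, $f_1(a)\leq k$ and $f_1(b)\geq l$. The rest follows from (\ref{push}), whose terms are nonnegative and add up to $\gamma_{kl}$.
\end{proof}

\subsection{The case of coordinate flags}
In \cite[Section 5]{FP}, each $U_j$ is spanned by some of the tensors $w_r\otimes x_c$, for fixed bases of $W$ and $M$. Then $M_{ij}=\langle x_c:f_c(i)\leq j\rangle$, and reordering the $x_c$ only permutes the $f_c$.

\begin{corollary}\label{C-formula}
In this situation $\phi(K)_j=\bigoplus_cK_{i_c(j)}\otimes x_c$. The embedding $\phi$ is linear if and only if the intervals $I_c=[f_c(1),f_c(q))$ are pairwise disjoint. It is a standard extension if and only if at most one $f_c$ is nonconstant, and it is then strict.
\end{corollary}

\begin{proof}
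The formula is Proposition \ref{P-formula}\,(a). The test for linearity follows from part (b), as $L_{i_c(j)}\neq0$ exactly when $j\in I_c$. If at most one $f_c$ is nonconstant, the formula is that of a strict standard extension. The converse is trivial for $q=1$, and otherwise follows from Example \ref{E-std} and Lemma \ref{L-colour} with $(a,b)=(1,q)$.
\end{proof}

\begin{remark}
Together with Proposition \ref{P-formula}\,(b), this is all of \cite[Proposition 5.3]{FP}. The E-graph used there has an edge of colour $c$ from $i$ to $f_c(i)$ whenever $i$ is largest in its fiber of $f_c$, and the edge is called ordinary if $i<q$. So $i_c(j)$ is the origin of the last edge of colour $c$ ending at or before $j$. The ordinary edges of colour $c$ end in $I_c$, and one of them ends at $\min I_c$ if $I_c\neq\emptyset$. Hence the intervals are disjoint exactly when no $I_c$ receives an ordinary edge of another colour.\hfill$\blacksquare$
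\end{remark}

\section{Ind-varieties of generalized flags of the form $\GL(\sn)/\mathbf{P}$}\label{S6}

We use the notation of Section \ref{S4}.

\begin{definition}
The \emph{$s$-table} of an infinite sequence in $A$ is obtained by writing its terms in successive rows of length $s$. The table is \emph{good} if
\begin{itemize}
\item[(T1)] all but finitely many rows are constant;
\item[(T2)] of any two columns, one dominates the other, i.e., is at least as large in every row.
\end{itemize}
We call $\F$ \emph{$\sn$-tabular} if there are a numbering $e_1,e_2,\ldots$ of $E$ and an exhaustion $\{s_n\}$ of $\sn$ such that every $s_n$-table of $\sigma(e_1),\sigma(e_2),\ldots$ is good.\hfill$\blacksquare$
\end{definition}

A sequence in $A$ comes from a numbering of $E$ exactly when each $a$ occurs in it $m_a$ times. Tabularity is unaffected by reversing the order on $A$. Condition (T2) is the comparability condition of \cite[Lemma 5.1]{FP}.

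\subsection{Construction of the action}

\begin{proposition}\label{P-suff}
If $\F$ is $\sn$-tabular, then $\Fl(\F,E)\cong\GL(\sn)/\mathbf{P}$ for a parabolic subgroup $\mathbf{P}$.
\end{proposition}

\begin{proof}
Let $g\in\GL(s_n)$ act on $V$ by the matrix $\diag(g,g,\ldots)$, and let $\mathbf{P}\subset\GL(\sn)$ be the stabilizer of all the spaces of $\F$. Then $g\in\mathbf{P}$ if and only if $g_{ij}=0$ whenever column $j$ of the $s_n$-table does not dominate column $i$. By (T2), $\mathbf{P}\cap\GL(s_n)$ is parabolic.

Put $X_n=X(\{e_1,\ldots,e_{s_n}\})$ and $Y_n=\GL(s_n)\cdot\F$. By (T1), there is $N\geq n$ such that the nonconstant rows of the $s_n$-table lie within the first $s_N$ terms. A diagonal block which corresponds to a constant row has no effect on $\F$. So, for $g\in\GL(s_n)$ and $h=\diag(g,1,\ldots,1)\in\GL(s_N)$,
\begin{align*}
\diag(g,g,\ldots)\,\F&=\diag(\underbrace{g,\ldots,g}_{s_N/s_n},1,1,\ldots)\,\F,\\
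\diag(g,1,1,\ldots)\,\F&=\diag(h,h,\ldots)\,\F.
\end{align*}
Thus $Y_n\subset X_N$ and $X_n\subset Y_N$, each as a closed orbit of an algebraic subgroup. The two exhaustions define the same ind-variety.
\end{proof}

This already yields \cite[Theorem 6.1]{FP}.

\begin{corollary}\label{C-finite}
If $A'$ is finite, then $\F$ is $\sn$-tabular, so $\Fl(\F,E)\cong\GL(\sn)/\mathbf{P}$ for a parabolic subgroup $\mathbf{P}$.
\end{corollary}

\begin{proof}
Take a strictly increasing exhaustion with $s_1\geq\sum_{a\in A'}m_a$, and put all occurrences of the elements of $A'$ among the first $s_1$ terms. Make the sequence constant on each interval $(s_n,s_{n+1}]$, using every element of $A\setminus A'$ for infinitely many $n$. In each $s_n$-table only the first row can be nonconstant, so the table is good.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{T-main}
For any $E$-compatible generalized flag $\F$, these two conditions are equivalent:
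\begin{itemize}
\item[\rm (i)] $\F$ is $\sn$-tabular;
\item[\rm (ii)] $\Fl(\F,E)\cong\GL(\sn)/\mathbf{P}$ as ind-varieties, for some parabolic subgroup $\mathbf{P}$.
\end{itemize}
\end{theorem}

\begin{proof}
It remains to prove (ii)$\Rightarrow$(i) when $A'$ is infinite. After a translation, the isomorphism takes $\F$ to the coset $\mathbf{P}$. Using Lemma \ref{L-exh} and passing to subsequences, we obtain embeddings
\[X_n\xrightarrow{\ \xi_n\ }Y_n\xrightarrow{\ \chi_n\ }X_{n+1}\qquad(n\geq1).\]
Here $X_n=X(E_n)$ for finite sets $E_n$ exhausting $E$, and $Y_n$ is a flag variety of $\C^{s_n}$. The composite $\chi_n\xi_n$ is the natural inclusion, and $\phi_n=\xi_{n+1}\chi_n$ is as in Proposition \ref{P-formula}, with $d=d_n=s_{n+1}/s_n$. Let $A_n=\sigma(E_n)$ and $B_n$ index the blocks of $X_n$ and $Y_n$. We may assume $|A_1|\geq2$.

\medskip\noindent
\emph{Step 1: the order.} By Example \ref{E-std}, $\chi_n\xi_n$ is gr-injective, hence so is $\xi_n$. Lemma \ref{L-iota} provides maps $\iota_n:A_n\to B_n$. After passing to a subsequence and possibly reversing the order on $A$, all of them are increasing.

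The embedding $\phi_n\xi_n=\xi_{n+1}(\chi_n\xi_n)$ is gr-injective as well. So, for $a\neq b$ in $A_n$, the map $\phi_{n*}$ takes $\gamma_{\iota_na,\iota_nb}$ to $\gamma_{\iota_{n+1}a,\iota_{n+1}b}$, and $\phi_n$ induces a nonzero map on this graded piece. That map is injective by Lemma \ref{L-colour}. Therefore $\xi_n$ and $\chi_n$ induce injections
\begin{equation}\label{sandwich}
\gr^{\gamma_{ab}}X_n\hookrightarrow\gr^{\gamma_{\iota_na,\iota_nb}}Y_n\hookrightarrow\gr^{\gamma_{ab}}X_{n+1}.
\end{equation}

Let $H_n=[k_n,l_n]$ be the smallest interval of $B_n$ containing $\iota_n(A_n)$. Apply Lemma \ref{L-colour} to $\phi_n$ and the pair $k_n<l_n$. The resulting maps $f_{n,1},\ldots,f_{n,d_n}:B_n\to B_{n+1}$ have three properties:
\begin{itemize}
\item[(1)] $f_{n,c}$ is constant on $H_n$ for $c\geq2$;
\item[(2)] $f_{n,1}\iota_n=\iota_{n+1}$ on $A_n$, and $f_{n,1}(H_n)\subset\iota_{n+1}(A_{n+1})$;
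\item[(3)] every nonconstant $f_{n,c}$, in particular $f_{n,1}$, takes its values in $H_{n+1}$.
\end{itemize}
Indeed, (1) is part of the lemma. A function in the image of $\phi_{n*}$ is in the image of $(\xi_{n+1})_*$. So it vanishes outside $[k_{n+1},l_{n+1})$, and it can differ from its preceding value only at points of $\iota_{n+1}(A_{n+1})$. For $h\in H_n$, formula (\ref{push}) and (1) give $\phi_{n*}\gamma_{k_n,h}=\gamma_{k_{n+1},f_{n,1}(h)}$, whence both parts of (2). Formula (\ref{push}) for the pair $(\min B_n,\max B_n)$ gives (3).

\medskip\noindent
\emph{Step 2: the sequence.} Let $\tau_1$ be a word of length $s_1$ in which each $b\in B_1$ occurs as often as the dimension of the block $b$ of $Y_1$. Define $\tau_{n+1}$ as the concatenation of the words
\[f_{n,1}\circ\tau_n,\ \ldots,\ f_{n,d_n}\circ\tau_n.\]
By (\ref{dims}), the letters of $\tau_n$ occur with the block dimensions of $Y_n$ as multiplicities. For $r\leq s_n$ we have $\tau_{n+1}(r)\in H_{n+1}$ by (3). By (2), there is then a unique $\tau(r)\in A$ such that $\tau_N(r)=\iota_N(\tau(r))$ for all $N\geq n+2$. This defines a sequence $\tau$ in $A$.

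The set $\tau^{-1}(a)$ is the increasing union of the sets $\tau_n^{-1}(\iota_na)$. Let $m'_a$ be its cardinality. Taking dimensions in (\ref{sandwich}) and letting $n\to\infty$, we get
\[m'_am'_b=m_am_b\qquad\text{for all }a\neq b.\]
For three distinct elements of $A'$ these equations force $m'_a=m_a$, and then the same follows for every $a\in A$. So $\tau$ comes from a numbering of $E$.

\medskip\noindent
\emph{Step 3: the tables.} Consider a row of the $s_n$-table of $\tau$. For large $N$, its image under $\iota_N$ is the word
\[f_{N-1,c_{N-1}}\circ\cdots\circ f_{n,c_n}\circ\tau_n,\]
where $c_n,\ldots,c_{N-1}$ record the position of the row in $\tau_N$. All these maps are nondecreasing. Hence column $j$ dominates column $i$ whenever $\tau_n(i)\leq\tau_n(j)$, which proves (T2). If the row is nonconstant, then (3) and (1) give successively $c_{n+1}=1,\ldots,c_{N-1}=1$. The row then lies within the first $s_{n+1}$ terms, which proves (T1).
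\end{proof}

\section{A numerical form of the criterion}\label{S7}

What remains is combinatorial: we express tabularity through the numbers $m_a$. Put
\begin{gather*}
A_-=\{a:\dim F''_a<\infty\},\qquad A_+=\{a:\dim V/F'_a<\infty\},\\
\rho(s)=\sum_{a\in A'}(m_a\bmod s),
\end{gather*}
with remainders taken in $\{0,\ldots,s-1\}$. Reversing the order on $A$ if needed, we assume that $A_-\neq\emptyset$ whenever $A_+\neq\emptyset$.

\begin{theorem}\label{T-num}
The conditions of Theorem \ref{T-main} hold if and only if the following do.
\begin{itemize}
\item[\rm (N1)] For every $s\in\D$, the sum $\rho(s)$ is finite, and it is divisible by $s$ if $A'=A$.
\item[\rm (N2)] If $A_+\neq\emptyset$, then $\sn$ has an exhaustion with $\rho(s_n)=s_n$ for all $n$ (when $A'=A$), or with $s_n-\rho(s_n)\to+\infty$ (when $A'\neq A$).
\item[\rm (N3)] If $A_+=\emptyset$ and $A_-$ is an infinite proper subset of $A$, then $m_a-\dim F'_a$ is unbounded above on $A_-$.
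\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity.} Fix a sequence with good $s_n$-tables. For any $s\in\D$, all rows of its $s$-table after the first $k$, say, are constant. Each finite $m_a$ is congruent modulo $s$ to the number of occurrences of $a$ in these $k$ rows. This gives (N1).

Suppose $A_-\neq\emptyset$. Choose $t\in\D$ such that the first $t$ terms include all occurrences of $\min A$, and also of $\max A$ if $A_+\neq\emptyset$. Let $b$ be the largest of these terms. For large $n$, every row of the $s_n$-table but the first is constant on its first $t$ places. By (T2), each further column dominates one of the first $t$ columns, and it is also dominated by one of them if its top entry is less than $b$. Let $J$ consist of the first $t$ columns and those with top entry less than $b$. Then every row but the first takes its minimum at all places of $J$.

If $A_+\neq\emptyset$, all columns are in $J$, so only the first row is nonconstant. Hence $\rho(s_n)$ is at most the number of entries of that row lying in $A'$. As $\rho(s_n)>0$ for large $n$, this and (N1) give (N2).

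In the situation of (N3), infinitely many terms lie outside $A_-$. Given $k\geq1$, take $t$ so that at least $k$ of the first $t$ terms do. Then $b\notin A_-$. Let $a$ be the least element of $A_-$ occurring below the first row. It is the minimum of any later row containing it, and all smaller terms are in the first row. So $m_a\geq|J|\geq\dim F'_a+k$.

\medskip\noindent
\emph{Sufficiency.} If $A_-=A$, number $E$ by nondecreasing values. Then (T2) is clear, and (T1) holds because, by (N1), each $s\in\D$ divides almost all $\dim F''_a$. Assume from now on that $A_-\neq A$.

We regard rows as lists of vectors of $E$, and call a row of length $t$ a $t$-row. Condition (N1) has the following consequence.
\begin{itemize}
\item[($*$)] Let $t\mid u$ be in $\D$. Let $S\subset E$ be finite, with $|S|$ divisible by $t$ and $E\setminus S$ divided into constant $t$-rows. Then finitely many of these rows can be added to $S$ so that $u$ divides $|S|$ and the others can be joined into constant $u$-rows.
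\end{itemize}
To see this, add all rows of value $a$ for the finitely many $a\in A'$ with $a\in\sigma(S)$ or $u\nmid m_a$. If $A'=A$, then now $|S|\equiv\rho(u)\equiv0\pmod u$. Otherwise, adjust $|S|$ with rows whose value is not in $A'$.

\medskip\noindent
\emph{Claim.} Let a good $t$-table, a vector $e\in E$, and $t'\in\D$ be given. The rows can be joined to form a good $s$-table, for a common multiple $s\in\D$ of $t$ and $t'$, whose first row begins with the old first row and contains $e$.

\medskip
The Claim suffices. Start from any $1$-table and apply it repeatedly, letting $e$ run through $E$ and $t'$ through $\D$. The first rows converge to a numbering of $E$. Its $s_n$-table has the same rows as the $n$-th table constructed, so it is good.

To prove the Claim, let $C\subset E$ be the union of the first row, the row of $e$, and the nonconstant rows.

Suppose $A_+\neq\emptyset$. Take $s$ far along the exhaustion of (N2), in particular larger than all finite $m_a$ with $a\in\sigma(C)$. Add rows to $C$ until it has exactly $m_a\bmod s$ vectors of each value $a\in A'$. If $A'=A$, then $|C|=s$. Otherwise $|C|-\rho(s)$ does not depend on $s$, so we may assume $|C|\leq s$, and we fill $C$ up to size $s$ with rows whose value is not in $A'$. Take $C$ as the new first row. All remaining rows can be joined into constant $s$-rows.

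Suppose $A_+=\emptyset$. After enlarging $C$, we find a multiple $u\in\D$ of $t$ with $u\geq|C|$, and a finite union of rows $C'$ disjoint from $C$, such that
\begin{itemize}
\item $u$ divides $|C\cup C'|$, and the other rows are joined into constant $u$-rows;
\item the least value on $C'$ occurs in $C'$ at least $|C|$ times.
\end{itemize}
If $A_-$ is finite, add to $C$ the rows with value in $A_-$, choose $u$, and obtain $C'$ from ($*$). Then add to $C'$ a constant $u$-row whose value exceeds no value on $C'$. Such a row exists since $\dim F''_a=\infty$ for $a\notin A_-$. If $A_-$ is infinite, (N3) gives $a\in A_-\setminus\sigma(C)$ with $m_a\geq|C|+\dim F'_a$. Add the rows of value less than $a$ to $C$, put those of value $a$ in $C'$, choose $u$, and enlarge $C'$ by ($*$).

Let $s\geq|C\cup C'|$ be a common multiple of $u$ and $t'$ in $\D$. Since $A_+=\emptyset$, infinitely many of the constant $u$-rows have value at least $\max\sigma(C\cup C')$. Take $(2s-|C\cup C'|)/u$ of them, and use their $t$-rows to complete $C$ and $C'$ to two $s$-rows. By ($*$), the remaining $u$-rows can be joined into $s$-rows, almost all constant. Place $C$ at the start of the first row, and arrange all other $t$-rows by nondecreasing value within their $s$-rows. Every $s$-row but the first is now constant on its first $|C|$ places, so the first $|C|$ columns are comparable. Each later column dominates all columns before it. The table is therefore good.
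\end{proof}

\begin{example}\label{E-counter}
For infinite $A'$, \cite[Theorem 6.3]{FP} asserts that condition (ii) of Theorem \ref{T-main} is equivalent to \emph{$\sn$-admissibility}. This means that there are an exhaustion $\{s_n\}$ and a numbering $A'=\{a_1,a_2,\ldots\}$ with
\[m_{a_n}/s_n\in\{1,\ldots,s_{n+1}/s_n-1\}\quad\text{and}\quad s_n\mid m_{a_k}\ \text{ for }k>n.\]
Both implications fail for $A=\Z_{>0}$, where our criterion reduces to (N1).

(a) Let $\sn=2^\infty$ and $(m_a)=(1,2,4,8,\ldots)$. Admissibility holds with $s_n=2^{n-1}$ and $a_n=n$. But $\rho(2)=1$, so $\Fl(\F,E)$ is not of the form $\GL(2^\infty)/\mathbf{P}$.

(b) Let $\sn=3^\infty$ and $(m_a)=(1,1,1,3,3,9,9,27,27,\ldots)$. If $E$ is numbered by nondecreasing values, only the first row of each $3^n$-table is nonconstant. Thus $\Fl(\F,E)\cong\GL(3^\infty)/\mathbf{P}$ by Proposition \ref{P-suff}. Admissibility fails, since it implies $s_n\leq m_{a_n}<s_{n+1}$ and so forces the $m_a$ to be pairwise distinct.\hfill$\blacksquare$
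\end{example}

\section*{Outlook}

The spaces $\gr^\gamma Y$ can be defined for the flag varieties of any semisimple group. It would be interesting to know whether they also settle the corresponding problem for isotropic generalized flags, and for the other diagonal ind-groups arising from \cite{BZ}.

\begin{thebibliography}{DPW}

\bibitem[BZ]{BZ} A. Baranov, A. Zhilinskii, \emph{Diagonal direct limits of simple Lie algebras}, Comm. Algebra \textbf{27} (1999), 2749--2766.

\bibitem[BM]{BM} S. Berman, R. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

\bibitem[DP1]{DP} I. Dimitrov, I. Penkov, \emph{Ind-varieties of generalized flags as homogeneous spaces for classical ind-groups}, Int. Math. Res. Not. (2004), no. 55, 2935--2953.

\bibitem[DP2]{DP1} I. Dimitrov, I. Penkov, \emph{A Bott--Borel--Weil theorem for diagonal ind-groups}, Canad. J. Math. \textbf{63} (2011), 1307--1327.

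\bibitem[DPW]{DPW} I. Dimitrov, I. Penkov, J. A. Wolf, \emph{A Bott--Borel--Weil theory for direct limits of algebraic groups}, Amer. J. Math. \textbf{124} (2002), 955--998.

\bibitem[FP1]{FP} L. Fresse, I. Penkov, \emph{On homogeneous spaces for diagonal ind-groups}, arXiv:2303.18146. All references are to the version of March 2023.

\bibitem[FP2]{FP2} L. Fresse, I. Penkov, \emph{On isomorphisms of ind-varieties of generalized flags}, arXiv:2404.03928.

\bibitem[IP]{IP} M. Ignatev, I. Penkov, \emph{Automorphism groups of ind-varieties of generalized flags}, Transform. Groups (2022), doi:10.1007/s00031-022-09703-1.

\bibitem[K]{K} B. Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in: Symmetry and Spaces, Progr. Math. \textbf{278}, Birkh\"auser, 2010, 129--152.

\bibitem[PT]{PT} I. Penkov, A. Tikhomirov, \emph{An algebraic-geometric construction of ind-varieties of generalized flags}, arXiv:1910.12005.

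\end{thebibliography}

\end{document}
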